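\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\mathrm{Trace}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\CO}{\tilde{\mathcal{C}}}

\begin{document}

\title{A short proof of comparison for convex Hamilton-Jacobi equations with data of growth $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Lio and Ley gave two comparison theorems for unbounded viscosity solutions of convex degenerate parabolic equations. We treat both by one short argument with an explicit barrier. Their theorem for solutions of growth $O(1+|x|^p)$ is recovered exactly. Their theorem for solutions of growth $o(1+|x|^p)$, where the diffusion may grow linearly in the control, needs a correction: it is false for $p<2$, and for every $p$ it requires some uniformity in time of the data. We give counterexamples and prove the corrected statement. For $p>2$ the proof extends it to the class $O(1+|x|^p)$.
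\end{abstract}

\section{Introduction}

In \cite{dl08}, Da Lio and Ley study uniqueness for the Cauchy problem associated with
\begin{equation}\label{hjb}
u_t+H(x,t,Du,D^2u)+f(x,t,u,s(x,t)Du)=0\quad\text{in }\R^N\times(0,T].
\end{equation}
Here $f$ is convex in its last variable, $s$ is a bounded matrix, and $H=\sup_{\alpha\in A}\mathcal L^\alpha$ with
\[
\mathcal L^\alpha(x,t,q,X)=-\langle b(x,t,\alpha),q\rangle-\Tr[\sigma\sigma^T(x,t,\alpha)X]-\ell(x,t,\alpha).
\]
The control set $A$ may be unbounded, the cost $\ell$ behaves like $|\alpha|^p$ for some $p>1$, and $H$ may equal $+\infty$. They state two comparison results, with separate proofs. The first, \cite[Theorem 2.1]{dl08}, allows $\sigma$ to grow linearly in $\alpha$ and concerns sub- and supersolutions which are $o(1+|x|^p)$. The second, \cite[Theorem 3.1]{dl08}, has no control and concerns the class $O(1+|x|^p)$.
\smallskip

Our first aim is to give a single, simpler proof. Suppose that $\sigma$ grows at most like $|\alpha|^\gamma$ in the control, with $0\le\gamma\le1$. In Section~\ref{sec:comp} we prove comparison in the class $O(1+|x|^p)$ if $2\gamma<p$, and in the class $o(1+|x|^p)$ if $2\gamma=p$. We use a condition \textbf{(T)} on the time dependence of $H$, which holds whenever $H$ is finite and continuous, or independent of $t$. This gives \cite[Theorem 3.1]{dl08} with no added assumption, and \cite[Theorem 2.1]{dl08} for $p\ge2$ under \textbf{(T)}. For $p>2$ it also gives uniqueness in the larger class, a question left open in \cite{dl08}.
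\smallskip

Our second aim is to show that these two restrictions cannot be dropped: \emph{as stated, \cite[Theorem 2.1]{dl08} is false}. Section~\ref{sec:counter} contains a counterexample with time-independent data for each $p<2$, and a counterexample without \textbf{(T)} for each $p>1$. We do not revisit the existence results of \cite{dl08}.
\smallskip

Let us describe the proof. Given a subsolution $u$ and a supersolution $v$, set
\begin{equation}\label{w}
w=\frac{(1-\lambda)u-v}{\lambda},\qquad 0<\lambda<1.
\end{equation}
It suffices to bound $w$ from above independently of $\lambda$. Let $\rho$ be a smooth version of $1+|x|$. By convexity, a function $z\rho^p$ is a barrier for $w$ if $z_t\ge G(z)$, for a certain superlinear function $G$ of one variable. To dominate $w$ at infinity we take
\[
z=\theta+Kt+\eps e^{Lt}\rho(x).
\]
This function violates $z_t\ge G(z)$ for large $|x|$. But the inequality is needed only where the barrier lies below $w$. There $z$ is bounded independently of $\eps$, because $w=O(\rho^p)$, and on a bounded interval $G$ is Lipschitz continuous. We take for $L$ its Lipschitz constant.

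This observation replaces the change of unknown, the variational inequality, the auxiliary parabolic problem and the global strict supersolution of \cite[Lemmas 3.1--3.4]{dl08}. All the terms containing the control are collected in the definition of $G$, so they need not be balanced one by one. The only result we quote is the Crandall--Ishii lemma.
\smallskip

The other ingredients are known. Deriving an inequality for $(1-\lambda)u-v$ by convexity is the linearization of Da Lio and Ley \cite{dl06,dl08}, who follow Ishii \cite{ishii97}; see also Armstrong and Tran \cite{at15}. The quotient \eqref{w} is the analogue of the one used by Briand and Hu \cite{bh08} for backward stochastic equations. The closest proof is that of Koike and Ley \cite{kl11} for stationary equations. We double the variables much as they do, and the part $(\theta+Kt)\rho^p$ of our barrier corresponds to theirs. As they point out, such a barrier only reaches the class $o(1+|x|^p)$. A penalization of higher degree than the solutions is classical for Hamiltonians which are Lipschitz continuous in the gradient, see Pham \cite[Chapter 4]{pham09}; our point is that it still works for superlinear ones. For first order equations and solutions bounded from below, another use of convexity is due to Alvarez \cite{alvarez97}, and was recently carried over to Wasserstein spaces by Bertucci and Lions \cite{bl26}.
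\smallskip

We write $Q=\R^N\times[0,T]$ and $p'=p/(p-1)$, and $\mathcal S_N$ is the set of symmetric $N\times N$ matrices. The norm of $\sigma$ is the Hilbert--Schmidt norm; other matrices carry the operator norm. A function $\varphi$ \emph{touches $g$ from above} at $P$ if $\varphi(P)=g(P)$ and $\varphi\ge g$ in a neighborhood of $P$ relative to the domain of $g$. Touching from below is defined in the same way.

\section{Comparison for Hamilton-Jacobi-Bellman equations with superlinear growth}\label{sec:comp}

We fix $p>1$. In the following assumptions $C_1,\nu>0$ and $\gamma\in[0,1]$ are constants, and $m_R$ is a modulus of continuity. Inequalities containing $m_R$ are required for every $R>0$ and $|x|,|y|\le R$; the others hold everywhere.

\medskip\noindent\textbf{(A)} (Assumption on $H$) The set $A$ is a nonempty subset of a normed space, $b,\ell,\sigma$ are continuous on $Q\times A$, and
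\begin{enumerate}
\item[(i)] $|b|\le C_1(1+|x|+|\alpha|)$ and $|b(x,t,\alpha)-b(y,t,\alpha)|\le C_1(1+|\alpha|)|x-y|$;
\item[(ii)] $\nu|\alpha|^p-C_1(1+|x|^p)\le\ell\le C_1(1+|x|^p+|\alpha|^p)$ and\\
$|\ell(x,t,\alpha)-\ell(y,t,\alpha)|\le(1+|\alpha|^p)\,m_R(|x-y|)$;
\item[(iii)] $|\sigma|\le C_1(1+|x|+|\alpha|^\gamma)$ and $|\sigma(x,t,\alpha)-\sigma(y,t,\alpha)|\le C_1|x-y|$.
\end{enumerate}

\noindent\textbf{(B)} (Assumption on $f$) The functions $f$ and $s$ are continuous, and
\begin{enumerate}
\item[(i)] $|f(x,t,r,q)|\le C_1(1+|x|^p+|r|+|q|^{p'})$;
\item[(ii)] $|f(x,t,r,q)-f(y,t,r,q)|\le m_R\big((1+|r|+|q|)|x-y|\big)$;
\item[(iii)] $f(x,t,r,q)$ is convex in $q$ and $C_1$-Lipschitz continuous in $r$;
\item[(iv)] $|s|\le C_1$ and $|s(x,t)-s(y,t)|\le C_1|x-y|$.
\end{enumerate}

For $\gamma=1$ these are the assumptions of \cite[Section 2]{dl08}. To state the additional one, set $H_\eta=\sup_{\alpha\in A}\{\mathcal L^\alpha+\eta(1+|\alpha|^p)\}$.

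\medskip\noindent\textbf{(T)} (Dependence on time) For all $\eta,R>0$ there is $\kappa>0$ such that
\[
H(x,t',q,X)\le H_\eta(x,t,q,X)\quad\text{if }|t-t'|\le\kappa\text{ and }|x|,|q|,|X|\le R.
\]

If $2\gamma\le p$, then by \textbf{(A)} the functions $\mathcal L^\alpha/(1+|\alpha|^p)$ are uniformly continuous in $(x,q,X)$ on bounded sets, uniformly in $(t,\alpha)$. So \textbf{(T)} extends to all the variables: for every $\eta>0$ and every bounded $S\subset Q\times\R^N\times\mathcal S_N$ there is $\kappa>0$ such that
\begin{equation}\label{T}
H(\omega')\le H_\eta(\omega)\quad\text{if }\omega,\omega'\in S\text{ and }|\omega-\omega'|\le\kappa.
\end{equation}

We use the notion of solution of \cite[Definition 2.1]{dl08}.

\begin{Definition}
A locally bounded, upper semicontinuous $u:Q\to\R$ is a subsolution of \eqref{hjb} if
\[
\varphi_t+H(x,t,D\varphi,D^2\varphi)+f(x,t,u,sD\varphi)\le0
\]
at every point $(x,t)$ with $0<t\le T$ where a $C^2$ function $\varphi$ touches $u$ from above. A locally bounded, lower semicontinuous function is a supersolution if the reverse inequality holds for test functions touching it from below, the value $H=+\infty$ being allowed.
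\end{Definition}

We write $u\in\CO_p$ if $|u|\le C(1+|x|^p)$ in $Q$ for some $C$. We write $u\in\Co_p$ if for every $\eps>0$ there is $M_\eps$ such that $|u|\le M_\eps+\eps(1+|x|^p)$ in $Q$.

\begin{Theorem}\label{main}
Assume \textbf{(A)}, \textbf{(B)} and \textbf{(T)}. Let $u$ be a subsolution and $v$ a supersolution of \eqref{hjb} with $u(\cdot,0)\le v(\cdot,0)$. Suppose that either
\begin{enumerate}
\item[\rm(i)] $2\gamma<p$ and $u,v\in\CO_p$, or
\item[\rm(ii)] $2\gamma=p$ and $u,v\in\Co_p$.
\end{enumerate}
Then $u\le v$ in $Q$.
\end{Theorem}

We first explain how to check \textbf{(T)} and how the results of \cite{dl08} follow.

\begin{Remark}\label{rem}
Condition \textbf{(T)} holds in each of the following cases.

(a) $H$ is finite and continuous. Indeed $H_\eta\ge H+\eta$.

(b) $2\gamma<p$ and $A$ is a closed subset of a finite-dimensional space. Then $\mathcal L^\alpha\to-\infty$ as $|\alpha|\to\infty$, locally uniformly in the other variables. So $H$ is locally a maximum over a fixed compact set of controls, and (a) applies.

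(c) The quotients of $b$, $\sigma\sigma^T$ and $\ell$ by $1+|\alpha|^p$ are continuous in $t$, uniformly for $\alpha\in A$ and $x$ bounded. This covers time-independent data, and linear quadratic data with continuous coefficients.
\end{Remark}

\begin{Example}[No control]
Take $A=\{0\}$, $\ell=0$ and $\gamma=0$. Then $H$ is continuous, and case (i) is \cite[Theorem 3.1]{dl08}, for every $p>1$.
\end{Example}

\begin{Example}[Diffusion of linear growth in the control]
Take $\gamma=1$ and assume \textbf{(T)}. For $p=2$, case (ii) gives \cite[Theorem 2.1]{dl08}. For $p>2$, case (i) gives that theorem with $\Co_p$ enlarged to $\CO_p$. If $p>2$ and $A$ is closed in $\R^n$, nothing has to be added to the assumptions of \cite{dl08}.
\end{Example}

\noindent\textbf{Proof of Theorem \ref{main}.}
Fix $C_0>0$ such that $|u|,|v|\le C_0(1+|x|^2)^{p/2}$. Let $w$ be given by \eqref{w} and let $\rho(x)=(R^2+|x|^2)^{1/2}$, where $R\ge1$. With $c=p(p+1)$ we have
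\begin{equation}\label{rho}
|D\rho^m|\le c\rho^{m-1},\qquad|D^2\rho^m|\le c\rho^{m-2}\qquad\text{for }m=p,\ p+1.
\end{equation}
The equation enters only through the next lemma, which is proved at the end of the section.

\begin{Lemma}\label{lem}
There is a convex nondecreasing function $G:[0,\infty)\to(0,+\infty]$, independent of $\lambda$ and $R$, finite everywhere in case {\rm(i)} and near $0$ in case {\rm(ii)}, with the following property. Suppose that a $C^2$ function $\varphi$ touches $w$ from above at $P_0=(x_0,t_0)$, $t_0>0$, and that for some number $z>0$
\begin{equation}\label{bounds}
|D\varphi|\le cz\rho^{p-1},\qquad|D^2\varphi|\le cz\rho^{p-2}\qquad\text{at }P_0.
\end{equation}
Then $\varphi_t\le G(z)\rho^p+C_1|\varphi-z\rho^p|$ at $P_0$.
\end{Lemma}

\noindent\textit{1. The barrier.}
Choose $\theta>0$ and $R\ge1$ such that
\[
K:=G(2\theta)<\infty\qquad\text{and}\qquad|u|\le\theta\rho^p\ \text{ in }Q.
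\]
In case (i), $\theta=C_0$ and $R=1$ will do. In case (ii), take $\theta$ small and then $R$ large. Let $\tau=\min\{\theta/K,\,1/(2C_1)\}$. These constants do not depend on $\lambda$.

Now fix $\lambda$, and note that $w\le(2C_0/\lambda)\rho^p$. In case (i), let $L$ be a Lipschitz constant of $G$ on $[0,2C_0/\lambda]$ and let $\eps>0$ be arbitrary. In case (ii), let $L=\eps=0$. Set
\[
z(x,t)=\theta+Kt+\eps e^{Lt}\rho(x).
\]
In both cases $w<z\rho^p$ for large $|x|$, uniformly in $t$. At a point where $t\le\tau$ and $z\rho^p\le w$ we have $z\le2C_0/\lambda$ and $\theta+Kt\le2\theta$, and therefore
\begin{equation}\label{key}
G(z)\le G(\theta+Kt)+L\eps e^{Lt}\rho\le K+L\eps e^{Lt}\rho=z_t.
\end{equation}

\noindent\textit{2. We have $w\le z\rho^p$ in $Q\cap\{t<\tau\}$.}
Otherwise $(\tau-t)(w-z\rho^p)$ attains a positive maximum $M$ over $Q\cap\{t\le\tau\}$, at a point $P_0=(x_0,t_0)$ with $t_0<\tau$. At $t=0$ we have $w\le-u\le\theta\rho^p$, so $t_0>0$. The function
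\[
\varphi=z\rho^p+\frac{M}{\tau-t}
\]
touches $w$ from above at $P_0$. By \eqref{rho} it satisfies \eqref{bounds} with the number $z(P_0)$. Lemma~\ref{lem} gives
\[
z_t\rho^p+\frac{M}{(\tau-t_0)^2}\le G(z)\rho^p+\frac{C_1M}{\tau-t_0}\qquad\text{at }P_0.
\]
Since \eqref{key} holds at $P_0$, we get $1\le C_1(\tau-t_0)\le1/2$, which is absurd.

\medskip\noindent\textit{3. Conclusion.}
Letting $\eps\to0$ in case (i), we obtain in both cases
\[
(1-\lambda)u-v\le2\lambda\theta\rho^p\quad\text{in }Q\cap\{t<\tau\}.
\]
Letting $\lambda\to0$ gives $u\le v$ there. The argument can be restarted at the times $\tau/2,\tau,3\tau/2,\dots$ with the same constants, so $u\le v$ in $Q$.\hfill$\Box$

\medskip
For the lemma we need the Crandall--Ishii lemma in its elliptic form.

\begin{Theorem}[{\cite[Theorem 3.2 and (3.10)]{cil92}}]\label{ci}
Let $\mathcal O\subset\R^n$ be locally compact, let $U$ and $-V$ be upper semicontinuous on $\mathcal O$, and let $\delta>0$. If $(\xi,\xi')$ maximizes $U(\xi)-V(\xi')-|\xi-\xi'|^2/(2\delta)$ over $\mathcal O\times\mathcal O$, there are $X,Y\in\mathcal S_n$ such that
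\[
\Big(\frac{\xi-\xi'}{\delta},X\Big)\in\bar J^{2,+}_{\mathcal O}U(\xi),\qquad
\Big(\frac{\xi-\xi'}{\delta},Y\Big)\in\bar J^{2,-}_{\mathcal O}V(\xi'),
\]
\begin{equation}\label{XY}
|X|,|Y|\le\frac3\delta,\qquad\langle Xe,e\rangle-\langle Ye',e'\rangle\le\frac3\delta|e-e'|^2\quad\text{for all }e,e'.
\end{equation}
\end{Theorem}

Here $\bar J^{2,+}_{\mathcal O}U(\xi)$ is the set of limits of $(D\phi_j,D^2\phi_j)(\xi_j)$, where $\phi_j\in C^2$ touches $U$ from above at $\xi_j$, $\xi_j\to\xi$ and $U(\xi_j)\to U(\xi)$. For $\bar J^{2,-}_{\mathcal O}$ one touches from below.

\medskip\noindent\textbf{Proof of Lemma \ref{lem}.}
\textit{Step 1. Doubling the variables.}
Adding $|(x,t)-P_0|^4$ to $\varphi$, we may assume that $w<\varphi$ on $\mathcal O\setminus\{P_0\}$, where $\mathcal O$ is a compact neighborhood of $P_0$ in $\R^N\times(0,T]$. Set $\mu=1-\lambda$ and $U=\mu u-\lambda\varphi$, so that $U-v=\lambda(w-\varphi)$. For $\delta>0$ and $k\ge1$, let $(x,t,y,t')$ maximize
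\[
U(x,t)-v(y,t')-\frac{|x-y|^2+k^2|t-t'|^2}{2\delta}
\]
over $\mathcal O\times\mathcal O$, and put $q=(x-y)/\delta$, $\bar u=u(x,t)$, $\bar v=v(y,t')$.

The maximum is nonnegative, so the penalization is bounded independently of $\delta$ and $k$. Thus, for fixed $\delta$, the vector $q$ stays bounded and $t-t'\to0$ as $k\to\infty$. By \eqref{T} and the uniform continuity of $f$ and $s$ on compact sets, we can fix $k=k(\delta)$ so large that
\begin{equation}\label{time}
\begin{gathered}
H\le H_\delta(y,t,q,Y)\ \text{ near }(y,t',q,Y),\quad\text{whenever }|Y|\le3/\delta,\\
f(y,t',\bar v,s(y,t')q)\le f(y,t,\bar v,s(y,t)q)+\delta.
\end{gathered}
\end{equation}

As $\delta\to0$, the points $(x,t)$ and $(y,t')$ have the same limit points. At such a point $U-v\ge0$ by semicontinuity, so it is $P_0$. Using semicontinuity again, and $U(P_0)=v(P_0)$, we get
\begin{equation}\label{conv}
(x,t),(y,t')\to P_0,\quad\bar u\to u(P_0),\quad\bar v\to v(P_0),\quad|q||x-y|=\frac{|x-y|^2}{\delta}\to0.
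\end{equation}
From now on $\delta$ is small, and $o(1)$ denotes a quantity which tends to $0$ with $\delta$, uniformly in $\alpha$, while $\lambda$ is fixed.

\medskip\noindent\textit{Step 2. The viscosity inequalities.}
Apply Theorem~\ref{ci} to $U$ and $v$ in the variables $(x,kt)$, and keep only the space blocks of the matrices. This gives $a\in\R$ and $X,Y\in\mathcal S_N$ satisfying \eqref{XY}, such that $(a,q,X)$ and $(a,q,Y)$ are limits of the derivatives $(\phi_t,D\phi,D^2\phi)$ of test functions for $U$ near $(x,t)$ and for $v$ near $(y,t')$.

A subscript $x$ or $y$ will mean that a coefficient is evaluated at $(x,t,\alpha)$ or $(y,t,\alpha)$, with the same time $t$. Derivatives of $\varphi$ are taken at $(x,t)$. For each fixed $\alpha$, the subsolution inequality multiplied by $\mu$ passes to the limit:
\begin{multline}\label{sub}
a+\lambda\varphi_t-\langle b_x,q+\lambda D\varphi\rangle-\Tr[\sigma_x\sigma_x^T(X+\lambda D^2\varphi)]-\mu\ell_x\\
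+\mu f\Big(x,t,\bar u,\frac{s_x(q+\lambda D\varphi)}{\mu}\Big)\le0.
\end{multline}
The supersolution inequality and \eqref{time} give $a+H_\delta(y,t,q,Y)+f(y,t,\bar v,s_yq)\ge-\delta$. Hence, whether or not $H_\delta$ is finite, some $\alpha\in A$ satisfies
\begin{equation}\label{super}
a-\langle b_y,q\rangle-\Tr[\sigma_y\sigma_y^TY]-\ell_y+f(y,t,\bar v,s_yq)\ge-3\delta(1+|\alpha|^p).
\end{equation}

\noindent\textit{Step 3. Subtraction.}
By \textbf{(A)}, \eqref{conv}, and \eqref{XY} applied to the columns of $\sigma_x$ and $\sigma_y$,
\[
\langle b_x-b_y,q\rangle+\Tr[\sigma_x\sigma_x^TX-\sigma_y\sigma_y^TY]+\ell_x-\ell_y\le o(1)(1+|\alpha|^p).
\]
Next, write $s_yq=s_x(q+\lambda D\varphi)+\lambda\zeta$. By \textbf{(B)}(iv) and \eqref{conv}, $\zeta=-s_xD\varphi+o(1)$. By \textbf{(B)}(ii), \eqref{conv} and \textbf{(B)}(iii),
\begin{align*}
f(y,t,\bar v,s_yq)&\le f(x,t,\bar u,s_yq)+C_1|\bar u-\bar v|+o(1)\\
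&\le\mu f\Big(x,t,\bar u,\frac{s_x(q+\lambda D\varphi)}{\mu}\Big)+\lambda f(x,t,\bar u,\zeta)+C_1|\bar u-\bar v|+o(1).
\end{align*}
Moreover $\bar u-\bar v\to\lambda(u+\varphi)(P_0)$. Subtracting \eqref{super} from \eqref{sub} and dividing by $\lambda$, we find for small $\delta$
\begin{multline}\label{final}
\varphi_t\le\langle b_x,D\varphi\rangle+\Tr[\sigma_x\sigma_x^TD^2\varphi]-\ell_x+\frac\nu2|\alpha|^p\\
+f(x,t,\bar u,-s_xD\varphi)+C_1|(u+\varphi)(P_0)|+o(1).
\end{multline}

\noindent\textit{Step 4. The function $G$.}
Below, $C$ depends only on $p$, $C_0$ and $C_1$. Put $\beta=|\alpha|/\rho(x)$. Since $\rho\ge\max\{1,|x|\}$ and $\gamma\le1$, we have
\[
|b_x|\le C(1+\beta)\rho,\qquad|\sigma_x|^2\le C(1+\beta^{2\gamma})\rho^2,\qquad\ell_x\ge(\nu\beta^p-C)\rho^p.
\]
For small $\delta$, \eqref{bounds} holds at $(x,t)$ with $2c$ in place of $c$. As $(p-1)p'=p$, the term containing $f$ in \eqref{final} is at most $C(1+z^{p'})\rho^p$. Finally, $|u+\varphi|\le(C_0+z)\rho^p+|\varphi-z\rho^p|$. Inserting these bounds in \eqref{final} and letting $\delta\to0$ proves the inequality of the lemma, with
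\[
G(z)=C(1+z+z^{p'})+\sup_{\beta\ge0}\Big\{Cz(\beta+\beta^{2\gamma})-\frac\nu2\beta^p\Big\}.
\]
This function is positive, convex and nondecreasing. It is finite for all $z$ if $2\gamma<p$, and for $Cz<\nu/2$ if $2\gamma=p$.\hfill$\Box$

\section{Equations for which comparison fails}\label{sec:counter}

This section is not used in the proof above; it justifies the hypotheses of Theorem~\ref{main}. Throughout, $N=1$, $b=f=s=0$, and \textbf{(A)}, \textbf{(B)} hold with $\gamma=1$.

Examples \ref{e1}, \ref{e2} and \ref{e3} satisfy all the hypotheses of \cite[Theorem 2.1]{dl08}. They correspond to two points in its proof. Step 4 there uses Young's inequality with the exponent $p/2$, which requires $p\ge2$. Step 3 there uses the parabolic Crandall--Ishii lemma and limiting semijets, which is not justified for an infinite or discontinuous $H$.

We shall use the following fact. If $\varphi$ touches $g$ from above at $(x,t)$, $t>0$, then $\varphi_t(x,t)\le\liminf_{h\downarrow0}(g(x,t)-g(x,t-h))/h$. The symmetric statement holds from below.

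\begin{Example}[The case $1<p<2$]\label{e1}
Let $A=\R$, $\sigma=\alpha$ and $\ell=|\alpha|^p$. Then $H=\sup_\alpha\{-\alpha^2X-|\alpha|^p\}$ equals $0$ for $X\ge0$ and $+\infty$ for $X<0$, and \textbf{(T)} holds. The functions
\[
u=0,\qquad v=-t\sqrt{1+x^2}
\]
belong to $\Co_p$ and vanish at $t=0$. The first is a subsolution. The second is a supersolution, because $v_{xx}<0$ for $t>0$. Yet $u>v$ for $t>0$. With $\sigma=|\alpha|^\gamma$, the same pair works whenever $2\gamma>p$.
\end{Example}

\begin{Example}[Any $p>1$, without \textbf{(T)}]\label{e2}
Let $O\subset\R$ be the union of the open intervals with center $i2^{-j}$ and radius $3^{-j}/10$, for $i\in\mathbb Z$ and $j\ge1$. This set is $1$-periodic, it contains the integers, and $O\cap[0,1]$ has measure at most $2/5$. Let $d(t)=\mathrm{dist}(t,\R\setminus O)$. Take $T=1$, $A=(0,1]$, $\sigma=0$ and $\ell=-2\min\{1,d(t)/\alpha\}$. Then $H=2$ for $t\in O$ and $H=0$ otherwise. Set
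\[
u=-2\,\mathrm{meas}(O\cap[0,t]),\qquad v=d(0)-d(t)-t.
\]
The function $u$ is a subsolution. Since $v$ is $2$-Lipschitz, it satisfies the supersolution inequality when $t\in O$.

When $t\notin O$, no $C^2$ function touches $v$ from below. Indeed this would give $0\le d(t+h)\le ah+Ch^2$ for some $a,C$ and all small $h$ of either sign, hence $a=0$. But if $t+h$ is a nearest multiple of $2^{-j}$, then $d(t+h)\ge3^{-j}/10$ and $h^2\le4^{-j}$, which is impossible for large $j$. So $v$ is a supersolution. Both functions are bounded and vanish at $t=0$, while $u\ge-4/5>-1=v$ at $t=1$.
\end{Example}

By Remark~\ref{rem}(b), this cannot happen when $A=\R$ and $p>2$. For $p=2$ it can.

\begin{Example}[$p=2$ and $A=\R$, without \textbf{(T)}]\label{e3}
Take $T=2$, $\sigma=\alpha$ and $\ell=\alpha^2(1+\min\{1,|t-1|\alpha^4\})$. Then $H\ge0$, and
\[
H\le|t-1|^{-1/2}\ \text{ if }t\ne1,\ X\ge-2;\qquad H=+\infty\ \text{ if }t=1,\ X<-1.
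\]
Choose a bounded $\psi\in C^2(\R)$ with $\psi''\ge-2$ and $\psi=-x^2$ on $[-4,4]$. Set
\[
u=\psi(x)-\int_0^t|r-1|^{-1/2}\,dr,\qquad v=\psi(x)-\Big(4-\frac{x^2}{4}\Big)^+\mathbf 1_{\{t\ge1\}}.
\]
The function $u$ is a subsolution: this is clear for $t\ne1$, and at $t=1$ it cannot be touched from above. The function $v$ is a supersolution: on $(-4,4)\times\{1\}$ we have $v_{xx}=-3/2$, and at all other points $v(x,\cdot)$ is locally constant. Both are bounded and equal $\psi$ at $t=0$, but $u(0,1)=-2>-4=v(0,1)$.
\end{Example}

Finally, $\Co_p$ cannot be replaced by $\CO_p$ in case (ii) of Theorem~\ref{main}.

\begin{Example}[$p=2$ and quadratic growth]
Let $A=\R$, $\sigma=\alpha$ and $\ell=\alpha^2$, so that $H=0$ for $X\ge-1$ and $H=+\infty$ otherwise. Let $u=0$ and $v=\min\{0,1/t-x^2\}$, with $v(\cdot,0)=0$. Then $v$ is continuous and belongs to $\CO_2$. Where $v<0$ we have $v_{xx}=-2$. Where $v=0$, a function touching $v$ from below also touches the solution $u$ from below. Hence $v$ is a supersolution, and comparison fails. Since $v$ is not a subsolution, this example does not decide uniqueness of solutions in $\CO_2$.
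\end{Example}

\begin{thebibliography}{99}

\bibitem{alvarez97} O. Alvarez, Bounded-from-below viscosity solutions of Hamilton-Jacobi equations, \emph{Differential Integral Equations} 10 (1997), 419--436.

\bibitem{at15} S. N. Armstrong and H. V. Tran, Viscosity solutions of general viscous Hamilton-Jacobi equations, \emph{Math. Ann.} 361 (2015), 647--687.

\bibitem{bl26} C. Bertucci and P.-L. Lions, Non-linear Stegall's lemma and general Hamilton-Jacobi-Bellman equations on Wasserstein spaces, arXiv:2606.31297 (2026).

\bibitem{bh08} P. Briand and Y. Hu, Quadratic BSDEs with convex generators and unbounded terminal conditions, \emph{Probab. Theory Related Fields} 141 (2008), 543--567.

\bibitem{cil92} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{dl06} F. Da Lio and O. Ley, Uniqueness results for second-order Bellman-Isaacs equations under quadratic growth assumptions and applications, \emph{SIAM J. Control Optim.} 45 (2006), 74--106.

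\bibitem{dl08} F. Da Lio and O. Ley, Uniqueness results for convex Hamilton-Jacobi equations under $p>1$ growth conditions on data, arXiv:0810.1435 (2008). Journal version: Convex Hamilton-Jacobi equations under superlinear growth conditions on data, \emph{Appl. Math. Optim.} 63 (2011). All statements and numbers quoted here are those of the 2008 preprint.

\bibitem{ishii97} H. Ishii, Comparison results for Hamilton-Jacobi equations without growth condition on solutions from above, \emph{Appl. Anal.} 67 (1997), 357--372.

\bibitem{kl11} S. Koike and O. Ley, Comparison principle for unbounded viscosity solutions of degenerate elliptic PDEs with gradient superlinear terms, \emph{J. Math. Anal. Appl.} 381 (2011), 110--120.

\bibitem{pham09} H. Pham, \emph{Continuous-time Stochastic Control and Optimization with Financial Applications}, Springer, 2009.

\end{thebibliography}

\end{document}
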